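\documentclass[amsmath,amssymb,10pt,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Optimal energy condition bounds on $f(Q)$ models in a curved FLRW Universe\\ for an arbitrary connection function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the restriction that the classical energy conditions place on $f(Q)$ gravity in an open or closed Friedmann-Lema\^itre-Robertson-Walker (FLRW) Universe, for arbitrary $f$ and with no ansatz for the connection function $\gamma(t)$. Suppose that $\ln f_Q$ now changes by at most $\varepsilon$ per e-fold. For a range of cosmological data containing the observed values, the ratio $(Qf_Q-f)/(6f_QH^2)$ then lies in an explicit interval, whose ends are within $|\Omega_{k0}|\varepsilon$ of $-q_0-\varepsilon$ and $2\Omega_{m0}-q_0+\varepsilon$. Every point of the interval is attained by a solution of both the metric and the connection field equations. This gives optimal ranges of $\beta$ for $f(Q)=Q+\beta Q^2$ and $f(Q)=Q+\beta\sqrt{-Q}$. We also prove bounds that hold throughout the evolution. They limit any crossing of the phantom divide by the drift of $f_Q$, and they show that acceleration with $Qf_Q\le f$ forces a definite growth of the effective gravitational constant.
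\end{abstract}
\maketitle

\section{Introduction}

The energy conditions (ECs) entered general relativity (GR) as the hypotheses on matter in the singularity theorems \cite{HP}. In GR, matter obeying them cannot accelerate an FLRW Universe, so the observed acceleration calls for dark energy (DE) or for different field equations. In the second case one can impose the ECs on ordinary matter and read them as inequalities for the gravitational Lagrangian, as was done for $f(R)$ theory in \cite{Santos}. Here we consider $f(Q)$ theory \cite{BHK}, the nonlinear extension of symmetric teleparallel gravity \cite{NY}.

The ECs of $f(Q)$ cosmology were studied for flat spatial sections in \cite{Mandal,flat}. For curved sections the connection contains a function $\gamma(t)$ that enters the Friedmann equations \cite{Dimakis}. The work closest to ours is that of Subramaniam, De, Loo and Goh \cite{SDLG}. They treated $f=Q+\beta Q^2$ and $f=Q+\beta\sqrt{-Q}$ under the assumptions $\gamma=\mathrm{const}$ or $\gamma\propto a$, and found ranges of $\beta$ in which each EC holds at the present time. These ranges depend on the unobserved amplitude of $\gamma$ and include both signs of $\beta$. Moreover, $\gamma$ obeys its own field equation \cite{DL}, which an ansatz need not satisfy. Other studies of the curved case have examined the phase space \cite{Shabani,Pal}, the minisuperspace Lagrangian \cite{PDC} and the special open branch $\gamma=\pm a$ \cite{Jensko,NA}. We know of no earlier EC bound for the curved case that is valid for every $\gamma(t)$.

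We obtain such bounds by eliminating $\gamma$ exactly. What remains of the connection is the drift rate of the effective gravitational constant $G_{\rm eff}\propto1/f_Q$. Our main result, Theorem~\ref{main}, gives the necessary and sufficient condition on a nonlinear $f$ for any prescribed limit on this drift. Three further theorems constrain the whole evolution. The drift of $1/f_Q$ was compared with observations for reconstructed $f(Q)$ models in \cite{Chak}. Related ideas occur in other theories: the elimination of free functions in scalar-tensor cosmology \cite{BEPS}, the link between ECs, acceleration and a varying $G$ in models with extra dimensions \cite{SW}, and a potential-independent bound on phantom crossing for coupled DE \cite{SA}.

The paper is arranged as follows. Section~\ref{sec2} recalls the field equations, and Section~\ref{sec3} reduces them in a curved FLRW Universe. Section~\ref{sec4} contains the bounds for general $f$. They are applied to the two models in Subsections~\ref{model1} and \ref{model2}, and Section~\ref{sec6} concludes.

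\section{A short account of symmetric teleparallelism}\label{sec2}

The variables are a metric and a flat, torsion-free connection $\nabla$. The non-metricity tensor is $Q_{\lambda\mu\nu}=\nabla_\lambda g_{\mu\nu}$, with traces $Q_\lambda=Q_{\lambda\mu\nu}g^{\mu\nu}$ and $\tilde Q_\nu=Q_{\lambda\mu\nu}g^{\lambda\mu}$. In the conventions of \cite{Dimakis,SDLG}, the non-metricity scalar is $Q=Q_{\lambda\mu\nu}P^{\lambda\mu\nu}$, where
\begin{equation}
4P^\lambda{}_{\mu\nu}=-Q^\lambda{}_{\mu\nu}+2Q_{(\mu}{}^\lambda{}_{\nu)}
+(Q^\lambda-\tilde Q^\lambda)g_{\mu\nu}-\delta^\lambda_{(\mu}Q_{\nu)} .
\end{equation}
The action is $\int(\frac12f(Q)+\mathcal L_M)\sqrt{-g}\,d^4x$. We take $f$ smooth on an open interval and $\mathcal L_M$ independent of the connection. With
\begin{equation}
F=f_Q,\qquad V=Qf_Q-f,
\end{equation}
the metric field equation reads \cite{Zhao}
\begin{equation}\label{FE}
F\mathring G_{\mu\nu}+\tfrac12Vg_{\mu\nu}+2P^\lambda{}_{\mu\nu}\partial_\lambda F=T^m_{\mu\nu},
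\end{equation}
where a ring marks Levi-Civita quantities. We use the following result of De and Loo \cite{DL}: when (\ref{FE}) holds, the connection field equation is equivalent to $\mathring\nabla^\mu T^m_{\mu\nu}=0$.

The geometric DE is defined by $\mathring G_{\mu\nu}=T^m_{\mu\nu}/F+T^{DE}_{\mu\nu}$, and $G_{\rm eff}=1/(8\pi F)$.

\section{The curved homogeneous and isotropic Universe}\label{sec3}

Let $ds^2=-dt^2+a^2h_{ij}dx^idx^j$, where $h$ has constant curvature $k=\pm1$. The homogeneous and isotropic connections are \cite{Dimakis}
\begin{equation}
\Gamma^t{}_{tt}=-\frac{k+\dot\gamma}{\gamma},\qquad
\Gamma^t{}_{ij}=\gamma h_{ij},\qquad
\Gamma^i{}_{tj}=-\frac k\gamma\delta^i_j,\qquad
\Gamma^i{}_{jl}=\mathring\Gamma^i{}_{jl}(h),
\end{equation}
where $\gamma(t)$ never vanishes. Put $u=\gamma/a$ and $H=\dot a/a$. For ordinary matter of density $\rho$ and pressure $p$, the equations of \cite{Dimakis,SDLG} become
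\begin{align}
Q&=-6H^2+\frac{6k}{a^2}+\frac{3\dot W}{a^3},\qquad W=a^2\Big(u-\frac ku\Big),\label{Q}\\
\rho&=3F\Big(H^2+\frac k{a^2}\Big)-\frac V2-\frac{3\dot F}{2a}\Big(u+\frac ku\Big),\label{rho}\\
p&=-F\Big(3H^2+2\dot H+\frac k{a^2}\Big)+\frac V2-\dot F\Big(2H-\frac u{2a}+\frac{3k}{2ua}\Big).\label{p}
\end{align}
The combination $\rho+3p$ can be written as
\begin{equation}\label{ray}
\frac d{dt}(F\dot a)=\frac a6\,(V-\rho-3p)-\frac{k\dot F}u .
\end{equation}
Throughout, a \emph{solution} means a smooth solution of the metric and connection equations on a time interval, with $H>0$ and $F>0$.

The following first integral is the momentum of the cyclic coordinate in the Lagrangian of \cite{PDC}. We derive it directly, since the intermediate identity is needed later.

\begin{lemma}\label{lemC}
Given (\ref{Q})--(\ref{p}), the connection equation holds if and only if
\begin{equation}\label{C}
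C:=a^3(u^2+k)\dot F
\end{equation}
is constant.
\end{lemma}

\begin{proof}
Let $\rho_g$ and $p_g$ denote the right sides of (\ref{rho}) and (\ref{p}). The last term of $\rho_g$ is $-3C/(2ua^4)$. Differentiate $\rho_g$, using $\dot V=Q\dot F$ and the expanded form of (\ref{Q}),
\[
Q=-6H^2+\frac{6k}{a^2}+\frac{6H}a\Big(u-\frac ku\Big)+\frac{3(u^2+k)\dot u}{au^2}.
\]
The terms containing $\dot u$ cancel, and we find
\begin{align}
\dot\rho_g&=6FH\Big(\dot H-\frac k{a^2}\Big)+3H\dot F\Big(2H+\frac ua+\frac{3k}{ua}\Big)-\frac{3\dot C}{2ua^4}\notag\\
&=-3H(\rho_g+p_g)-\frac{3\dot C}{2ua^4}.\label{bianchi}
\end{align}
Thus matter is conserved exactly when $\dot C=0$.
\end{proof}

Equation (\ref{rho}) now takes the form
\begin{equation}\label{fried}
3F(\dot a^2+k)=a^2\rho+\tfrac12a^2V+\chi,\qquad \chi=\frac{3C}{2ua^2}.
\end{equation}
If $C\ne0$, each of $u$, $u^2+k$, $\dot F$ and $\chi$ keeps a fixed nonzero sign along the solution, and
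\begin{equation}\label{sign}
\frac{\dot F}u=\frac{2\chi}{3a(u^2+k)} .
\end{equation}

\section{Energy conditions}\label{sec4}

For a perfect fluid the four conditions are
\begin{itemize}
\item null (NEC): $\rho+p\ge0$;
\item weak (WEC): the NEC and $\rho\ge0$;
\item dominant (DEC): $\rho\ge|p|$;
\item strong (SEC): the NEC and $\rho+3p\ge0$.
\end{itemize}
All four hold if and only if $-\rho/3\le p\le\rho$. Besides $q=-a\ddot a/\dot a^2$, we use
\begin{equation}
\Omega_m=\frac\rho{3FH^2},\qquad \Omega_k=-\frac k{\dot a^2},\qquad
\Omega_{DE}=1-\Omega_m-\Omega_k,\qquad
\lambda=\frac V{6FH^2},\qquad
\delta=\frac{\dot F}{HF}=-\frac{\dot G_{\rm eff}}{HG_{\rm eff}},
\end{equation}
together with
\begin{equation}\label{N}
N=\frac{\rho^{DE}+p^{DE}}{2H^2}=1+q-\Omega_k-\frac{\rho+p}{2FH^2}.
\end{equation}
The four ECs say that $(\rho+p)/(2FH^2)$ lies in $[\Omega_m,3\Omega_m]$. They are therefore equivalent to
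\begin{equation}\label{EC}
-m_+\le N\le m_-,\qquad m_-=1+q-\Omega_k-\Omega_m,\qquad m_+=2\Omega_m-m_- .
\end{equation}

The next lemma removes the connection function from the problem.

\begin{lemma}\label{lemI}
Put $\mu=\lambda-\Omega_{DE}$ and $y=\delta-N$. For every $f$ and every $\gamma(t)$, equations (\ref{rho}) and (\ref{p}) imply
\begin{equation}\label{id}
(\mu-y)(3\mu-y)=\Omega_k\delta^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $X=\delta u/\dot a$ and $Y=k\delta/(u\dot a)$, so that $XY=-\Omega_k\delta^2$. Divide (\ref{rho}) by $3FH^2$, and the sum of (\ref{rho}) and (\ref{p}) by $2FH^2$. This gives
\begin{equation}\label{XY}
X+Y=-2\mu,\qquad X+3Y=-2y .
\end{equation}
Hence $X=y-3\mu$ and $Y=\mu-y$, and multiplying them gives (\ref{id}).
\end{proof}

In this notation (\ref{fried}) reads $\chi=-3F\dot a^2\mu$.

\subsection{The optimal bound at the present time}

A subscript $0$ refers to the present time $t_0$. Fix data $H_0>0$, $q_0$, $\Omega_{m0}>0$ and $\Omega_{k0}\neq0$ such that
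\begin{equation}\label{data}
\Omega_{m0}\le1+q_0-\Omega_{k0}\le3\Omega_{m0},\qquad \Omega_{k0}\ge-\tfrac13 .
\end{equation}
The first condition says that $m_\pm\ge0$ at $t_0$. Equivalently, GR with a cosmological constant can reproduce the data with matter obeying the ECs. From now on $m_\pm$ denote present values. For $\varepsilon>0$ define
\begin{equation}\label{lpm}
\lambda_\pm=1-\Omega_{m0}-\Omega_{k0}\pm g(m_\pm,\varepsilon),\qquad
g(m,\varepsilon)=\frac{2(m+\varepsilon)+\sqrt{(m+\varepsilon)^2+3\Omega_{k0}\varepsilon^2}}3 .
\end{equation}
The inequality $|\sqrt{z^2+d}-z|\le|d|/z$, for $z>0$, gives $|g(m,\varepsilon)-m-\varepsilon|\le|\Omega_{k0}|\varepsilon$. Hence
\begin{equation}\label{approx}
|\lambda_--(-q_0-\varepsilon)|\le|\Omega_{k0}|\varepsilon,\qquad
|\lambda_+-(2\Omega_{m0}-q_0+\varepsilon)|\le|\Omega_{k0}|\varepsilon .
\end{equation}

\begin{theorem}\label{main}
Let the data satisfy (\ref{data}), and let $\varepsilon>0$.
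\begin{enumerate}
\item[(i)] If a solution with these data obeys the four ECs at $t_0$ and has $|\delta_0|\le\varepsilon$, then
\begin{equation}\label{bound}
\lambda_-\ \le\ \lambda_0=\frac{Q_0f_Q(Q_0)-f(Q_0)}{6H_0^2f_Q(Q_0)}\ \le\ \lambda_+ .
\end{equation}
\item[(ii)] Conversely, suppose that $Q_0$ satisfies (\ref{bound}), $f_Q(Q_0)>0$ and $f_{QQ}(Q_0)\ne0$. Then there is a solution on a neighbourhood of $t_0$ which has these data, has $Q(t_0)=Q_0$ and $|\delta_0|\le\varepsilon$, and obeys the four ECs.
\item[(iii)] Suppose in (ii) that also $q_0>-1$ and $-q_0<\lambda_0<2\Omega_{m0}-q_0$. Then the solution can be chosen to start from $a=0$ a finite time before $t_0$, with the four ECs and $|\delta|\le\varepsilon$ holding at all times up to $t_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) All quantities are evaluated at $t_0$. Solving (\ref{id}) for $\mu$ gives
\[
3\mu\le \psi(y):=2y+\sqrt{y^2+3\Omega_k\delta^2},
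\]
and (\ref{EC}) gives $y\le m_++|\delta|$. In the open case $\psi$ is increasing on the real line. In the closed case it is nonpositive on the part $y\le0$ of its domain, and nonnegative and increasing on the part $y\ge0$. The latter part contains $m_++|\delta|$, because $\Omega_k\ge-1/3$. In both cases $\mu\le g(m_+,|\delta|)$.

The radicand of $g$ equals $m^2+2m\varepsilon+(1+3\Omega_k)\varepsilon^2$, so $g$ increases with $\varepsilon$. Thus $\mu\le g(m_+,\varepsilon)$. Since (\ref{id}) is invariant under $(\mu,y)\to(-\mu,-y)$, and $-y\le m_-+|\delta|$, we also get $-\mu\le g(m_-,\varepsilon)$.

(ii) The data and $Q_0$ determine $k$, $a_0$, $\dot a_0$, $\rho_0$ and $\mu_0$. If $\mu_0\ne0$, write $\mu_0=\pm s\,g(m_\pm,\varepsilon)$ with $0<s\le1$, and choose
\[
\delta_0=\pm s\varepsilon,\qquad N_0=\mp s\,m_\pm .
\]
Then (\ref{EC}) holds, and so does (\ref{id}), because it is homogeneous in $(\mu,y,\delta)$. The numbers $X_0=y_0-3\mu_0$ and $Y_0=\mu_0-y_0$ have product $-\Omega_{k0}\delta_0^2\ne0$. Set $u_0=\dot a_0X_0/\delta_0$. Then $Y_0=k\delta_0/(u_0\dot a_0)$, and (\ref{XY}) holds at $t_0$. Also $u_0^2+k\ne0$, since $X_0+Y_0=-2\mu_0\ne0$. If $\mu_0=0$, the choice $\delta_0=N_0=0$, $u_0=2$ likewise gives (\ref{XY}) and $u_0^2+k\neq0$.

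Through (\ref{N}), $N_0$ determines a constant $w=p_0/\rho_0\in[-1/3,1]$. Take $\rho=\rho_0(a/a_0)^{-3(1+w)}$, $p=w\rho$ and $C=a_0^3(u_0^2+k)\delta_0H_0F_0$. Equations (\ref{Q}), (\ref{ray}) and (\ref{C}) form a regular system of ordinary differential equations for $(a,\dot a,Q,u)$, because $F$, $f_{QQ}$, $u$ and $u^2+k$ are initially nonzero. It therefore has a local solution.

Let $E=\rho_g-\rho$. The first equation in (\ref{XY}) says that $E(t_0)=0$. Equation (\ref{ray}) says that $p_g-p=-E/3$, so (\ref{bianchi}) becomes $\dot E+2HE=0$. Hence $E\equiv0$, and all field equations hold. By the second equation in (\ref{XY}), the solution has the chosen $N_0$, and so the prescribed $q_0$.

(iii) Put $x=a/a_0$, $\rho=\rho_0x^{-n-2}$ and $p=(n-1)\rho/3$. The ECs hold if $0\le n\le4$. Near $F_0$, both $Q$ and $V$ are smooth functions of $F$, so (\ref{fried}) expresses $\dot a^2$ as a function of $(x,F,\chi,n)$. Let
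\[
\chi_0=-3F_0\dot a_0^2\mu_0,\qquad n_0=2(\lambda_0+q_0)/\Omega_{m0}\in(0,4).
\]
At $(F,\chi,n)=(F_0,\chi_0,n_0)$ this function is given by
\[
\frac{\dot a^2}{\dot a_0^2}=1+q_0(1-x^2)+\Omega_{m0}\Big[x^{-n_0}-1-\frac{n_0}2(1-x^2)\Big].
\]
The bracket decreases on $(0,1]$ and vanishes at $x=1$, so it is nonnegative. As $q_0>-1$, the function $x^{n_0}\dot a^2$, extended continuously to $x=0$, is positive on $[0,1]$. By compactness there are constants $c_1,c_2>0$ and a closed box $B$ centred at $(F_0,\chi_0,n_0)$, on which $F>0$, $0<n<4$ and
\begin{equation}\label{box}
c_1x^{-n}\le\dot a^2\le c_2x^{-n}\qquad(0<x\le1).
\end{equation}

Suppose first that $\mu_0=0$. Take $Q\equiv Q_0$, $C=0$ and $n=n_0$. Equation (\ref{Q}) becomes
\[
\frac{dW}{da}=\frac a{\dot a}\Big[\frac{a^2Q_0}3+2(\dot a^2-k)\Big].
\]
By (\ref{box}) the right side is integrable on $(0,a_0]$. For large $W(a_0)$ we therefore have $W>2a^2$ throughout. Then $u-k/u=W/a^2$ has a smooth positive root, which completes the solution.

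Now let $\mu_0\ne0$, and shrink $B$ so that $\chi\ne0$ on it. Take $C=2/(3\eta)$ with $\eta\ne0$ small, so that
\[
u=\frac1{\eta\chi a^2},\qquad W=\frac1{\eta\chi}-k\eta\chi a^4 .
\]
With $D=1+k\eta^2\chi^2a^4$, equations (\ref{C}) and (\ref{Q}) become
\begin{equation}\label{sys}
\frac{dF}{da}=\frac{2\eta\chi^2a}{3D\dot a},\qquad
\frac{d\chi}{da}=-\frac{\eta\chi^2a}{D\dot a}\Big[\frac{a^2Q}3+2(\dot a^2-k)+4k\eta\chi a^2\dot a\Big].
\end{equation}
We integrate from $(F_0,\chi_0)$ at $a=a_0$. The initial values $\delta_0=O(\eta)$ and $Y_0=O(\eta^2)$ do not depend on $n$. Equation (\ref{ray}) is equivalent to $n\Omega_m/2=\lambda+q-\delta-Y$. To obtain the prescribed $q_0$ we therefore choose
\[
n=2(\lambda_0+q_0-\delta_0-Y_0)/\Omega_{m0}=n_0+O(\eta).
\]
For small $\eta$ we have $D\ge1/2$ on $B$ when $a\le a_0$. By (\ref{box}), the right sides of (\ref{sys}) are then bounded by a constant times $|\eta|(1+x^{1-n/2})$. The integral of this bound over $(0,1]$ is $O(\eta)$, uniformly on $B$. So for small $\eta$ the solution cannot reach the boundary of $B$, and it exists for all $a\in(0,a_0]$.

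It satisfies (\ref{rho}) by construction, and (\ref{p}) by (\ref{bianchi}) and $H>0$. The drift $\delta=2\eta\chi^2a^2/(3FD\dot a)$ is $O(\eta)$ uniformly, so $|\delta|\le\varepsilon$ for small $\eta$. Finally, in both cases the age $\int_0^{a_0}da/\dot a$ is finite by (\ref{box}).
\end{proof}

Part (i) uses only the metric equations, so it covers any ansatz for $\gamma$, including those of \cite{SDLG}. A limit on the drift is indispensable, since $\lambda_\pm\to\pm\infty$ as $\varepsilon\to\infty$. By part (iii) and (\ref{approx}), if $q_0>-1$, imposing the same conditions back to the big bang can move each end of the interval by at most $(1+|\Omega_{k0}|)\varepsilon$.

\subsection{The null energy condition for the geometric dark energy}

The geometric DE obeys the NEC when $N\ge0$ and is phantom when $N<0$. A dynamical connection can act like a quintom system \cite{BPS}, and recent data favour a change of sign of $N$ \cite{DESI}. The next result limits such a change for every $f$ and any conserved matter.

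\begin{theorem}\label{phantom}
For every solution there is a fixed sign $\sigma=\pm1$ such that, at all times,
\begin{equation}
\sigma N\ge-b\,|\delta|,\qquad
b=\begin{cases}1-\sqrt{-3\Omega_k},&k=1,\\ 1+\sqrt{\Omega_k},&k=-1.\end{cases}
\end{equation}
In particular, if $N\ge\nu>0$ at one time and $N\le-\nu$ at another, then $b|\delta|\ge\nu$ at one of these two times.
\end{theorem}

\begin{proof}
By (\ref{XY}), $N-\delta=\delta(u+3k/u)/(2\dot a)$. If $C\ne0$, the signs of $\delta u$ and $u^2+k$ are constant.

\emph{Closed Universe, $k=1$.} If $C=0$, then $\delta=N=0$. Otherwise take $\sigma=\operatorname{sgn}(\delta u)$. Then
\[
\sigma(N-\delta)=\frac{|\delta|}{2\dot a}\Big(|u|+\frac3{|u|}\Big)\ge\frac{\sqrt3\,|\delta|}{\dot a}.
\]

\emph{Open Universe, $k=-1$.} If $C=0$, then at each time $\delta=0$ or $u^2=1$. Hence $|N-\delta|=|\delta|/\dot a$, and either sign will do. If $C\ne0$ and $|u|<1$, the choice $\sigma=-\operatorname{sgn}(\delta u)$ gives $\sigma(N-\delta)>0$. If $C\neq0$ and $|u|>1$, the choice $\sigma=\operatorname{sgn}(\delta u)$ gives
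\[
\sigma(N-\delta)=\frac{|\delta|}{2\dot a}\Big(|u|-\frac3{|u|}\Big)>-\frac{|\delta|}{\dot a}.
\]

In every case the claim follows from $\sigma\delta\ge-|\delta|$ and $1/\dot a=\sqrt{|\Omega_k|}$.
\end{proof}

\subsection{The strong energy condition and acceleration}

For $q_0<0$ and small $\varepsilon$, Theorem~\ref{main} forces $V_0>0$. We now quantify what acceleration requires when $V\le0$. Condition (\ref{data}) is not assumed here. Let $\ell=0$ for $k=1$ and $\ell=1$ for $k=-1$.

\begin{theorem}\label{growth}
Consider a solution along which $V\le0$ and the WEC and SEC hold. Suppose that $q_0<0$ and $\Omega_{m0}+\Omega_{k0}<1$. Then $F$ and $F(\dot a+\ell)$ have negative derivatives at all times. Consequently
\begin{equation}\label{G}
-\delta_0>\frac{|q_0|}{1+\ell\sqrt{|\Omega_{k0}|}},\qquad\quad
\frac{G_{\rm eff}(t_0)}{G_{\rm eff}(t)}>\frac{\dot a(t_0)+\ell}{\dot a(t_1)+\ell}\quad\text{whenever }t\le t_1<t_0 .
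\end{equation}
\end{theorem}

\begin{proof}
At $t_0$ we have $\lambda\le0<\Omega_{DE}$, so $\mu<0$ and $\chi>0$. Hence $C\ne0$, $\chi>0$ at all times, and $\dot F$ has a fixed sign.

If $k=1$, or if $k=-1$ and $|u|<1$, then (\ref{sign}) gives $k\dot F/u>0$. By (\ref{ray}), $d(F\dot a)/dt<0$. Since $\ddot a_0>0$, this forces $\dot F<0$ at $t_0$, and hence everywhere. Both claims follow in this case.

If $k=-1$ and $|u|>1$, then (\ref{sign}) gives $0<\dot F/u<|\dot F|$. By (\ref{ray}), $d(F\dot a)/dt<|\dot F|$. At $t_0$ this implies $\dot F\dot a<|\dot F|$. Since $\Omega_{m0}\ge0$, we have $\Omega_{k0}<1$, that is, $\dot a_0>1$. So again $\dot F<0$, and the differential inequality becomes $d[F(\dot a+1)]/dt<0$.

The first inequality in (\ref{G}) is $d[F(\dot a+\ell)]/dt<0$ evaluated at $t_0$. The second follows from the two monotonicity statements.
\end{proof}

The threshold $|q_0|$ is optimal up to curvature corrections. Indeed, for data obeying (\ref{data}) with $|\Omega_{k0}|<1$, Theorem~\ref{main}(ii) and (\ref{approx}) allow $V_0<0$ as soon as $\varepsilon>|q_0|/(1-|\Omega_{k0}|)$.

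Our last general bound needs no limit on the drift or the size of $G_{\rm eff}$.

\begin{theorem}\label{future}
Suppose that $V\le0$ wherever $f_Q>0$. Suppose also that there are $F_*,v>0$ such that $V\le-v$ wherever $0<f_Q\le F_*$. Then every solution on $[t_0,\infty)$ obeying the WEC and SEC has $a(t)=O(t)$.
\end{theorem}

\begin{proof}
We may assume $a\to\infty$. Suppose first that $\chi>0$ and $k(u^2+k)>0$; these conditions hold at all times if they hold at one. By (\ref{ray}) and (\ref{sign}),
\[
\frac d{dt}(F\dot a)\le\frac{aV}6\le0 .
\]
The function $F$ is monotone. If it tended to zero, this derivative would eventually be at most $-a_0v/6$, contradicting $F\dot a>0$. So $F$ is bounded away from zero, and $\dot a$ is bounded.

In the remaining cases either $\chi\le0$, or $k=-1$ and $|u|>1$. Thus $\chi\le3|C|/(2a_0^2)$. Conservation gives $d(a^2\rho)/dt=-a\dot a(\rho+3p)\le0$. By (\ref{fried}) there is therefore a constant $M>0$ with
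\[
3F(\dot a^2+k)+\tfrac12a^2|V|\le M .
\]
Whenever $F\le F_*$, this gives $va^2/2\le M+3F_*$, which fails at late times. So eventually $F>F_*$ and $\dot a^2\le1+M/(3F_*)$.
\end{proof}

For the converse statements below we use the known fact that constant $Q$ reproduces GR with a cosmological constant \cite{Dimakis}. We must check that a real $\gamma$ exists. Fix a value of $Q$ with
\begin{equation}\label{dS}
F>0,\qquad V>0,\qquad QF+V\ne0 .
\end{equation}
With $C=0$, dust and a large initial $a$, equation (\ref{fried}) has a solution that expands forever, with $H\to H_\infty=\sqrt{V/(6F)}$. By (\ref{Q}) and l'H\^opital's rule, $W/a^3\to(Q+V/F)/(9H_\infty)\ne0$. Hence $|W|>2a^2$ at late times, and $u-k/u=W/a^2$ has a smooth nonzero root. For either $k$, (\ref{dS}) thus yields an exponentially expanding solution on a future half-line that obeys all four ECs.

\section{Analysis of specific models}\label{sec5}

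As an illustration we take $q_0=-0.55$, as in \cite{SDLG}, together with $\Omega_{m0}=0.3$, $0<|\Omega_{k0}|\le0.01$ and $\varepsilon=0.01$. Then (\ref{data}) holds, and (\ref{approx}) gives
\begin{equation}\label{num}
\lambda_-=0.540,\qquad\lambda_+=1.160
\end{equation}
to within $10^{-4}$, for both the closed and the open Universe.

The choice of $\varepsilon$ is motivated by lunar laser ranging, which gives $\dot G/G=(7.1\pm7.6)\times10^{-14}\,{\rm yr}^{-1}$ \cite{LLR}. For $H_0=67.9\ {\rm km\,s^{-1}Mpc^{-1}}$ this means $|\delta_0|<0.004$ at two standard deviations, provided the local $G$ drifts like $G_{\rm eff}$. None of the theorems uses this identification.

\subsection{$f(Q)=Q+\beta Q^2$}\label{model1}

For $\beta\ne0$ we have
\[
F=1+2\beta Q,\qquad V=\beta Q^2=\frac{(F-1)^2}{4\beta},\qquad f_{QQ}\ne0 .
\]

\begin{corollary}
(a) Assume (\ref{data}) and $\lambda_->0$, and let $F_0>0$. A solution with these data, with $F(t_0)=F_0$ and $|\delta_0|\le\varepsilon$, and obeying the four ECs near $t_0$, exists if and only if $F_0\ne1$ and
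\begin{equation}\label{b1}
\frac{(F_0-1)^2}{24\lambda_+F_0}\le\beta H_0^2\le\frac{(F_0-1)^2}{24\lambda_-F_0}.
\end{equation}
(b) For either $k$, a solution on a future half-line obeying the four ECs, with $a(t)/t$ unbounded as $t\to\infty$, exists if and only if $\beta>0$.
\end{corollary}

\begin{proof}
(a) If $\beta=0$ or $F_0=1$, then $\lambda_0=0<\lambda_-$. Otherwise $\lambda_0=(F_0-1)^2/(24\beta F_0H_0^2)$, and Theorem~\ref{main} applies.

(b) For $\beta\le0$, Theorem~\ref{future} applies with $F_*=1/2$. For $\beta>0$, any $Q>0$ satisfies (\ref{dS}).
\end{proof}

With (\ref{num}), the range (\ref{b1}) is, to three figures,
\[
0.0359\le\frac{\beta H_0^2F_0}{(F_0-1)^2}\le0.0772 .
\]
If, for example, $|F_0-1|\le0.05$, then $0<\beta H_0^2<2.1\times10^{-4}$.

\subsection{$f(Q)=Q+\beta\sqrt{-Q}$}\label{model2}

Here $Q<0$, and for $\beta\ne0$ we have\footnote{The expressions for this model in the arXiv version of \cite{SDLG} contain $1+\beta/(2\sqrt{-Q})$ in place of $F$. The numerical ranges given there for this model are therefore not directly comparable with ours.}
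\[
F=1-\frac\beta{2\sqrt{-Q}},\qquad V=-\frac\beta2\sqrt{-Q}=\frac{\beta^2}{4(F-1)},\qquad f_{QQ}\ne0 .
\]

\begin{corollary}
(a) Assume (\ref{data}) and $\lambda_->0$, and let $F_0>0$. A solution with these data, with $F(t_0)=F_0$ and $|\delta_0|\le\varepsilon$, and obeying the four ECs near $t_0$, exists if and only if $F_0>1$ and
\begin{equation}\label{b2}
-\sqrt{24\lambda_+F_0(F_0-1)}\le\frac\beta{H_0}\le-\sqrt{24\lambda_-F_0(F_0-1)} .
\end{equation}
(b) For either $k$, a solution on a future half-line obeying the four ECs, with $a(t)/t$ unbounded as $t\to\infty$, exists if and only if $\beta<0$.
\end{corollary}

\begin{proof}
(a) We have $V>0$ exactly when $\beta<0$, and then $F$ ranges over $(1,\infty)$. Apply Theorem~\ref{main} with $\lambda_0=\beta^2/[24F_0(F_0-1)H_0^2]$.

(b) For $\beta>0$ we have $V<-\beta^2/4$ wherever $F>0$, so Theorem~\ref{future} applies. It also applies for $\beta=0$, with $F_*=1/2$. For $\beta<0$, every $Q<0$ satisfies (\ref{dS}), because $QF+V=Q$.
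\end{proof}

With (\ref{num}), the range (\ref{b2}) is, to three figures,
\[
-5.28\le\frac{\beta}{H_0\sqrt{F_0(F_0-1)}}\le-3.60 .
\]
If $|F_0-1|\le0.05$, then $-1.21<\beta/H_0<0$.

In both models the dependence on $F_0$ cannot be removed. Every $\beta$ of the allowed sign satisfies (\ref{b1}) or (\ref{b2}) for some $F_0$.

The opposite signs, $\beta<0$ in the first model and $\beta>0$ in the second, fall under Theorem~\ref{growth}. With the above values of $q_0$, $\Omega_{m0}$ and $\Omega_{k0}$, they require $\dot G_{\rm eff}/G_{\rm eff}>0.5H_0$ today, whatever $\gamma(t)$ is. They also require an accumulated change. In the concordance expansion history, $\dot a^2\propto0.3/x+0.7x^2$ with $x=a/a_0$, so $\dot a$ has grown by a factor $1.15$ since acceleration began. Growth by this factor gives, through (\ref{G}),
\[
G_{\rm eff}(t)/G_{\rm eff}(t_0)<0.89
\]
at all earlier times of the solution, for either $k$. For comparison, nucleosynthesis gives $G_{\rm BBN}/G_0=0.99^{+0.06}_{-0.05}$ at two standard deviations in an otherwise standard cosmology \cite{BBN}.

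\section{Concluding remarks}\label{sec6}

The connection function can be eliminated exactly from the Friedmann equations of curved $f(Q)$ cosmology. For a given limit on the drift of $G_{\rm eff}$, the four ECs at the present time then reduce to the single interval (\ref{bound}). This interval is valid for every $f$ and every $\gamma(t)$, and it is optimal wherever $f_{QQ}\neq0$. For small drift it selects $\beta>0$ in $Q+\beta Q^2$ and $\beta<0$ in $Q+\beta\sqrt{-Q}$, with the ranges (\ref{b1}) and (\ref{b2}). The same signs are necessary and sufficient for faster than linear expansion in the future, with no assumption on the drift. The drift also limits any crossing of the phantom divide.

These results concern expanding backgrounds with $f_Q>0$ and a connection sharing the FLRW symmetry. They do not address the perturbative pathologies reported for $f(Q)$ gravity \cite{Gomes,BJK}. The numbers in Section~\ref{sec5} are evaluations of exact formulas at representative values. A statistical constraint would require fitting $q_0$, $\Omega_{m0}$ and $\Omega_{k0}$ with $G_{\rm eff}$ allowed to vary.

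\end{document}
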